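\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\ct}{\tilde{c}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\vx}[1]{\mathtt{#1}}

\title{Unoriented $SL(4)$ foams and triple roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khovanov, Przytycki, Robert and Silvero showed that the state space of an unoriented $SL(4)$ web becomes free, of rank equal to the number of colorings, once the discriminant of the underlying quartic polynomial is inverted. We find the exact range of this theorem. It holds over every ground ring over which the quartic has no triple root, and the dodecahedron with thick edges violates it at every point of the triple root locus. In particular, state spaces over the ring of symmetric polynomials need not be free, and the theory is not monoidal. We also compute the unoriented $SL(3)$ state space of the dodecahedron. It is not free, and the Kronheimer--Mrowka space $J^\flat$ of this graph has dimension $58$, although the graph has $60$ Tait colorings.
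\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Robert--Wagner formula \cite{RobWag} evaluates a closed foam in $\R^3$ to a symmetric polynomial, and the universal construction \cite{BHMV} turns such an evaluation into state spaces of plane graphs. In characteristic two, orientations can be dropped. For three pigments this was done by Khovanov and Robert \cite{KR1}, who obtained in this way the combinatorial counterpart $J^\flat$ of instanton homology proposed by Kronheimer and Mrowka \cite{KM}. The theory with four pigments is due to Khovanov, Przytycki, Robert and Silvero \cite{KPRS}.

The ground ring of the $SL(4)$ theory is $R=\F[E_1,E_2,E_3,E_4]$, where the $E_i$ are the elementary symmetric polynomials in $X_1,\dots,X_4$. A homomorphism $\psi\colon R\to S$ of commutative rings amounts to a monic quartic polynomial over $S$. It assigns to each web $\Gamma$ a state space $\tau_\psi(\Gamma)$, which is an $S$-module with a symmetric bilinear form given by gluing foams. When $\psi$ is the identity we write $\tau(\Gamma)$. Let $t_4(\Gamma)$ be the number of colorings of $\Gamma$, and put
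\[
\gamma=E_2^2+E_1E_3,\qquad
\delta=E_1E_2E_3+E_3^2+E_1^2E_4=\prod_{i<j}(X_i+X_j).
\]
Over a field, $\delta$ vanishes when the quartic has a multiple root, and $\gamma$ and $\delta$ vanish together when it has a root of multiplicity at least three.

The main result of \cite{KPRS}, Theorem~5.3 there, says that over $R[\delta^{-1}]$ the state space of any web $\Gamma$ is free of rank $t_4(\Gamma)$. Over a field in which $\delta=0$, that paper gives the inequality $\dim\tau_\psi(\Gamma)\le t_4(\Gamma)$, with equality for reducible webs. It asks whether $\tau(\Gamma)$ is always free over $R$, and whether $\tau$ is \emph{monoidal}, meaning that the natural maps $\tau(\Gamma_1)\otimes\tau(\Gamma_2)\to\tau(\Gamma_1\sqcup\Gamma_2)$ are isomorphisms.

We answer both questions negatively and determine the ground rings over which the theorem holds. Let $D$ be the dodecahedral graph and $\DD$ the $SL(4)$ web obtained by making all its edges thick. A bilinear form on a module is \emph{unimodular} if it identifies the module with its dual.

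\begin{theorem}\label{thm_main}
For a homomorphism $\psi\colon R\to S$ of commutative rings, the following are equivalent.
\begin{enumerate}
\item[(a)] The elements $\psi(\gamma)$ and $\psi(\delta)$ generate the unit ideal of $S$.
\item[(b)] For every web $\Gamma$, the $S$-module $\tau_\psi(\Gamma)$ is free of rank $t_4(\Gamma)$ and its form is unimodular.
\end{enumerate}
If these conditions hold, then $\tau_\psi(\Gamma)\cong\tau(\Gamma)\otimes_RS$ and $\tau_\psi$ is monoidal. If they fail and $S$ is a field, then $\dim\tau_\psi(\DD)<t_4(\DD)$. If they fail and $S$ is flat over $R$, for instance $S=R$, then $\tau_\psi(\DD)$ is not projective and $\tau_\psi$ is not monoidal.
\end{theorem}

Thus the hypersurface $\delta=0$ excluded in \cite{KPRS} can be shrunk to the codimension two locus $\gamma=\delta=0$, and no further.

The failure at triple roots comes from the $SL(3)$ theory, where the same questions have been open \cite{KR1,KR2,KS}. The test case is the graph $D$, which has $60$ Tait colorings. Kronheimer and Mrowka \cite{KM} showed that $\dim J^\flat(D)\ge58$. Boozer \cite{Boozer1} showed that the dimension is $58$ or $60$, and his computer experiments pointed to $58$. He also proved that $J^\flat$ differs from the instanton functor \cite{Boozer2}, leaving open whether $\dim J^\flat$ always equals the number of Tait colorings. We confirm his prediction, without using a computer. Write $\Rt_3=\F[X_1,X_2,X_3]$, let $R_3$ be its subring of symmetric polynomials, and let $\pp\subset\Rt_3$ be the ideal $(X_1+X_2,X_1+X_3)$.

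\begin{theorem}\label{thm_dodec}
The unoriented $SL(3)$ state space of the dodecahedron is isomorphic to $\Rt_3^{\oplus9}\oplus\pp$ as an $R_3$-module. It is not free. The space $J^\flat(D)$ has dimension $58$ and graded dimension $9q^{-3}+20q^{-1}+20q+9q^3$.
\end{theorem}

In Section~\ref{sec_vectors} we encode a foam with boundary by a vector indexed by the colorings of the boundary. Section~\ref{sec_double} treats double roots. We show that every colored web bounds a foam in which the bicolored surfaces for the pairs $\{1,2\}$ and $\{3,4\}$ are simultaneously unions of disks. In Section~\ref{sec_dodec} we prove a parity condition satisfied by every $SL(3)$ foam with boundary $D$ and deduce Theorem~\ref{thm_dodec}. Section~\ref{sec_triple} carries this condition over to $SL(4)$ foams, and Section~\ref{sec_local} completes the proof of Theorem~\ref{thm_main}.

Two ideas are borrowed. Splitting a foam theory by idempotent dots, according to the multiplicities of the roots, follows the work of Rose and Wedrich \cite{RoseWed} on oriented foams. Cancelling singular vertices and then cutting necks is the method of Kronheimer and Mrowka for evaluating closed foams \cite{KM}, justified in \cite{KR1}. Here we apply it relative to the boundary.

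We do not determine the whole $R$-module $\tau(\DD)$. Theorem~\ref{thm_dodec} does not contradict the conjecture of \cite{KM} on the dimension of instanton homology.

\section{Foams and their coloring vectors}\label{sec_vectors}

\subsection{Conventions}
We use the webs and foams of \cite[Sections~2 and~3]{KPRS} and recall what is needed. A web is a plane graph with thin and thick edges. A coloring gives each thin edge one, and each thick edge two, of the pigments $1,2,3,4$. With $\{i,j,k,l\}=\{1,2,3,4\}$, the colors at a vertex must be
\[
(i,\,j,\,ij)\ \text{at a $112$-vertex},\quad
(ij,\,ik,\,jk)\ \text{at a $222$-vertex},\quad
(ij,\,kl)\ \text{at a defect}.
\]
The set of colorings is denoted $\col(\Gamma)$.

A foam is PL-embedded in $\R^3$. Near each point it is the cone on a web whose underlying graph is a circle, a theta graph or the tetrahedral graph $K_4$. Points of the second kind form the seams, points of the third kind are the singular vertices, and together they make up the seam graph $s(F)$ of the foam $F$. A singular vertex has type $1^42^2$, $1^32^3$ or $2^6$, according to the thicknesses of the edges of $K_4$. Defect lines run on thick facets. They may cross a $222$-seam and may pass through a vertex of type $1^42^2$; see \cite[Lemmas~3.16 and~3.17]{KPRS}. Seams and defect lines cut a foam into regions. A region may carry dots, labelled by symmetric polynomials in one or two variables according to its thickness.

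A coloring of a foam assigns colors to the regions so that each link becomes a colored web, of a prescribed Kempe class at vertices of type $2^6$. These conditions are local and invariant under permutations of the pigments. The closure $F_{ij}(c)$ of the union of the regions whose color contains exactly one of $i,j$ is an embedded surface. Write $X_{ij}=X_i+X_j$. A closed foam evaluates to
\begin{equation}\label{eq_eval}
\tau(F)=\sum_{c}P(F,c)\prod_{i<j}X_{ij}^{-\chi(F_{ij}(c))/2},
\end{equation}
where $P(F,c)$ is the product of the labels of the dots, each evaluated at the variables given by the color of its region. By \cite[Proposition~3.9]{KPRS}, $\tau(F)\in R$.

For foams $U,V$ from the empty web to $\Gamma$, put $(U,V)=\tau(\overline VU)$, where $\overline V$ is the reflection of $V$. The state space $\tau_\psi(\Gamma)$ is the free $S$-module on all such foams, modulo the kernel of the form $\psi((U,V))$.

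\subsection{Coloring vectors and the Gram ideal}
Let $\Rt=\F[X_1,\dots,X_4]$ and let $K$ be its field of fractions. For $c\in\col(\Gamma)$, the edges whose color contains exactly one of $i,j$ form a union $\Gamma_{ij}(c)$ of $n_{ij}(c)$ disjoint circles. A foam $U$ with boundary $\Gamma$ has a \emph{coloring vector} $v_U\in K^{\col(\Gamma)}$, given by
\begin{equation}\label{eq_vector}
v_U(c)=\sum_{\ct}P(U,\ct)\prod_{i<j}X_{ij}^{(n_{ij}(c)-\chi(U_{ij}(\ct)))/2},
\end{equation}
where $\ct$ runs over the colorings of $U$ that extend $c$. The exponents are integers, since $U_{ij}(\ct)$ is an orientable surface with $n_{ij}(c)$ boundary circles. For $v,w\in K^{\col(\Gamma)}$ put
\begin{equation}\label{eq_form}
(v,w)=\sum_{c}v(c)w(c)\prod_{i<j}X_{ij}^{-n_{ij}(c)}.
\end{equation}
Additivity of the Euler characteristic gives $(U,V)=(v_U,v_V)$.

\begin{definition}
Let $t=t_4(\Gamma)$. The \emph{Gram ideal} $I(\Gamma)\subset R$ is generated by the determinants $\det\big((U_a,V_b)\big)_{1\le a,b\le t}$, over all foams $U_a,V_b$ with boundary $\Gamma$. For $t=0$ it is $R$.
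\end{definition}

\begin{lemma}\label{lem_gram}
The $R$-module $\tau(\Gamma)$ is generated by finitely many foams. If $M$ is their Gram matrix, then $\tau_\psi(\Gamma)$ is isomorphic to the image of $\psi(M)$. Moreover:
\begin{enumerate}
\item If $S$ is flat over $R$, then $\tau_\psi(\Gamma)\cong\tau(\Gamma)\otimes_RS$.
\item If $S$ is a field, then $\dim\tau_\psi(\Gamma)\le t$, with equality if and only if $\psi(I(\Gamma))\ne0$.
\item If $\psi(I(\Gamma))S=S$, then $\tau_\psi(\Gamma)$ is projective of rank $t$, its form is unimodular, and it commutes with any further base change.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose finitely many foams whose vectors span the same $K$-space as all the $v_U$. Pairing with them embeds $\tau(\Gamma)$ in a free $R$-module of finite rank, so it is finitely generated. A relation that expresses a foam in terms of generators remains true after applying $\psi$. Hence $\tau_\psi(\Gamma)$ is a free module modulo the kernel of $\psi(M)$, that is, the image of $\psi(M)$. This gives (1).

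The minors of $M$ of size $t$ generate $I(\Gamma)$, and the larger minors vanish by \eqref{eq_form}. This gives (2). Under the hypothesis of (3), row and column operations over each local ring of $S$ bring $\psi(M)$ to the form $\operatorname{diag}(1_t,0)$. So its image is a direct summand of rank $t$, and it is the annihilator of its kernel. The assertions follow.
\end{proof}

\section{Double roots and disk fillings}\label{sec_double}

\subsection{Filling a colored web}
Call the pigments $1,2$ \emph{red} and $3,4$ \emph{blue}. In a colored web, a thin edge is red or blue. A thick edge is \emph{neutral} if its color is $12$ or $34$, and \emph{mixed} otherwise. Thus $\Gamma_{12}$ consists of the red and the mixed edges, and $\Gamma_{34}$ of the blue and the mixed edges.

There are two kinds of trivalent vertices. At a \emph{fork}, a red, a blue and a mixed edge meet. At a \emph{foot}, a neutral edge meets two red, two blue or two mixed edges. The neutral edges therefore form circles and arcs with ends at feet. The forks cut $\Lambda=\Gamma_{12}\cup\Gamma_{34}$ into red, blue and mixed \emph{strands}, some of which may be circles. We say that a foot is on the side of its strand where the neutral edge is attached. A mixed strand between two forks is a \emph{tangency} if the red edges at its ends lie on the same side of it, and a \emph{crossing} otherwise.

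\begin{proposition}\label{prop_disks}
Every colored web bounds a colored foam $U$ without dots such that all components of $U_{12}$ and of $U_{34}$ are disks.
\end{proposition}

\begin{proof}
We simplify the web by the following moves, each realized by a colored foam.
\begin{enumerate}
\item[(M1)] Create or cancel two adjacent defects. Move a defect across a $222$-vertex to another edge. Make a saddle move between two neutral edges of the same color. Erase a neutral circle with empty interior.
\item[(M2)] Insert or erase, on a mixed edge, a digon with a red and a blue side. Erase a digon with a thin and a neutral side. Unzip a tangency that consists of a single edge into parallel red and blue arcs.
\item[(M3)] Make one of the following flips, in either direction:
\[
\begin{array}{c|c|c|c|c}
&\text{legs in cyclic order}&\text{old middle edge}&\text{new middle edge}&\text{vertex}\\\hline
\text{(a)}&1,\ 3,\ 1,\ 3&13&13&1^42^2\\
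\text{(b)}&1,\ 12,\ 1,\ 12&2&2&1^42^2\\
\text{(c)}&1,\ 3,\ 4,\ 2&13\circ24&34\circ12&1^42^2\\
\text{(d)}&12,\ 1,\ 3,\ 23&2&13&1^32^3
\end{array}
\]
Before the flip the first two legs share a vertex, as do the last two. After it the second and third legs share a vertex, as do the other two. The symbol $\circ$ is a defect, and the foam has one singular vertex of the indicated type. The pigments may be permuted in any way that preserves the partition $12\,|\,34$.
\end{enumerate}
In the disk where a move takes place, $\Gamma_{12}$ is empty or a single arc, both before and after the move, and the corresponding part of the bicolored surface is empty or a disk. So this surface is a product cobordism. The same holds for $\Gamma_{34}$. It is therefore enough to reach the empty web by these moves and by capping off thin circles.

Flip (b) interchanges two consecutive feet on opposite sides of a thin strand. Two consecutive feet on the same side of a thin strand can be cancelled by a saddle move followed by erasing a digon. Flip (d) slides a foot across a fork, between the mixed strand and a thin strand, provided that on the thin strand it faces away from the other thin strand.

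\emph{Step 1: a tangency can be removed.} Draw it horizontally with the red ends on top. Creating two defects on the neutral edge at a foot and moving one of them onto the strand changes the neutral color at that foot from $12$ to $34$, or back. In this way give the color $12$ to all top feet and $34$ to all bottom feet. Insert digons with the red side on top, so as to break the strand into tangencies that carry at most one foot or defect each. Remove those with a defect by flip (c). Slide the feet off the others by flip (d), and unzip them. A mixed circle is removed in the same way, after inserting one digon.

\emph{Step 2: a crossing can be made a single edge.} Insert a digon near one end so that the strand breaks into a one-edge crossing and a tangency, and remove the tangency. We may now assume that all mixed strands are one-edge crossings.

\emph{Step 3: induction.} We use induction on the number of crossings plus $n_{12}+n_{34}$, which Steps 1 and 2 do not change. If $\Lambda$ is empty, only neutral circles remain, and we erase them. Otherwise choose a component $\Lambda_0$ of $\Lambda$ whose bounded faces contain no other component.

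Suppose that $\Lambda_0$ is a thin circle. It has an even number of feet, because its pigment changes at each of them. The inner feet are joined in pairs by neutral arcs, so the number on each side is even. Interchange and cancel feet until none remain, erase the neutral circles inside, and cap off $\Lambda_0$.

Suppose that $\Lambda_0$ has crossings. Contracting them gives a connected $4$-valent plane graph in which red and blue edges alternate around every face. By Euler's formula at least four faces have two sides. Choose a bounded one. Its corners are distinct crossings, since two circles in the plane cannot cross exactly once. By flip (a), arrange that its two sides meet at a fork at each corner.

Move the outer feet on these sides to one corner by flip (b) and slide them onto the mixed strand there. Cancel the inner feet in pairs until at most one is left on each side, and erase the neutral circles in the face. Now the face is empty, or it contains one neutral arc from the red side to the blue side. Such an arc has an odd number of defects. Reduce this number to one and apply flip (c), which turns the face into two empty digons. In either case erase the digons. The two crossings have merged into one tangency, which we remove by Step~1.
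\end{proof}

\subsection{The Gram ideal away from triple roots}

\begin{proposition}\label{prop_unit}
Let $\OO=\Rt[(X_{13}X_{14}X_{23}X_{24})^{-1}]$. Then $I(\Gamma)\OO=\OO$ for every web $\Gamma$.
\end{proposition}

\begin{proof}
By multilinearity of the determinant, it suffices to find $t_4(\Gamma)$ elements in the $\OO$-span of the coloring vectors whose Gram determinant is a unit. We may thus use dots with coefficients in $\OO$.

The \emph{type} of a color is the number of red pigments in it. Group the colorings of $\Gamma$ into \emph{packets}, according to the types they give to the edges. Once the types are fixed, the red pigment on an edge of $\Gamma_{12}$ determines the one on the next edge, and similarly for $\Gamma_{34}$. So a packet consists of $2^{n_{12}+n_{34}}$ colorings, obtained from any one of them by swapping $1,2$ along some circles of $\Gamma_{12}$ and $3,4$ along some circles of $\Gamma_{34}$. Vectors supported on different packets are orthogonal, so we work with one packet.

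Fill one of its colorings by a foam $U$ as in Proposition~\ref{prop_disks}. The colorings of $U$ with the same types are obtained by swaps along the disks of $U_{12}$ and $U_{34}$. Hence each $c$ in the packet has exactly one extension $\ct$ with these types.

The polynomials $(x+X_1)(x+X_2)$ and $(x+X_3)(x+X_4)$ are comaximal in $\OO[x]$. So there is $p\in\OO[x]$ with $p(X_1)=p(X_2)=1$ and $p(X_3)=p(X_4)=0$. Put $\bar p=1+p$. The dots $p(x)$, $\bar p(x)$ on a thin region, and $p(x)p(y)$, $p(x)+p(y)$, $\bar p(x)\bar p(y)$ on a thick region, are the indicator functions of the types. Place the appropriate one on every region of $U$. The resulting vector $u$ is supported on the packet, and only $\ct$ contributes to $u(c)$.

For a circle $C$ of $\Gamma_{12}$, choose an edge on it, and let $x_C(c)\in\{X_1,X_2\}$ be the variable of the red pigment of this edge. Multiplication by $x_C$ is realized by the dot $xp(x)$ or $xp(x)+yp(y)$. Define $x_C$ for the circles of $\Gamma_{34}$ in the same way. These functions on the packet generate the algebra
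\[
\cA=\bigotimes_{C\subset\Gamma_{12}}\frac{\OO[x_C]}{(x_C+X_1)(x_C+X_2)}\ \otimes\bigotimes_{C\subset\Gamma_{34}}\frac{\OO[x_C]}{(x_C+X_3)(x_C+X_4)},
\]
which is free over $\OO$ of rank equal to the size of the packet. The module $\cA u$ lies in the $\OO$-span of the coloring vectors. Since $\chi(U_{12})=n_{12}$ and $\chi(U_{34})=n_{34}$, we have $(fu,gu)=\operatorname{tr}(fg\omega)$ for $f,g\in\cA$, where
\[
\operatorname{tr}(f)=\frac{\sum_cf(c)}{X_{12}^{n_{12}}X_{34}^{n_{34}}},\qquad
\omega(c)=\prod_{i\le2<j}X_{ij}^{-\chi(U_{ij}(\ct))}.
\]
The functional $\operatorname{tr}$ is the tensor product of the functionals $1\mapsto0$, $x_C\mapsto1$, so the form $\operatorname{tr}(fg)$ is unimodular on $\cA$. It remains to show that $\omega$ is a unit of $\cA$.

Triangulate $U$ compatibly with its regions. Then $\omega$ is a product of factors $\omega_s^{\pm1}$, one for each open simplex $s$. Here $\omega_s(c)$ is the product of those $X_{ij}$, $i\le2<j$, for which $s\subset U_{ij}(\ct)$. The simplex $s$ lies on at most one disk of $U_{12}$ and at most one disk of $U_{34}$. A swap along such a disk applies the transposition to all colors near $s$, and other swaps do not change these colors. So $\omega_s$ is obtained from its value at one coloring by a substitution. If $s$ lies on the disk bounded by $C\subset\Gamma_{12}$, one replaces $X_1,X_2$ by $x_C$ and $x_C+X_{12}$ in a suitable order, and one treats $X_3,X_4$ likewise. This substitution fixes the unit $X_{13}X_{14}X_{23}X_{24}$. Hence $\omega_s$ lies in $\cA$ and divides a unit.
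\end{proof}

\section{The $SL(3)$ state space of the dodecahedron}\label{sec_dodec}

An unoriented $SL(3)$ foam $G$ has the same three local models as before, with no thicknesses or defects \cite{KR1}. A coloring assigns $1$, $2$ or $3$ to each facet, with three distinct colors at each seam. The surface $G_{ij}$ is the closure of the union of the facets colored $i$ or $j$, and a dot on a facet of color $i$ contributes $X_i$. Evaluation, coloring vectors and the form are given by \eqref{eq_eval}--\eqref{eq_form}, with $1\le i<j\le3$. The universal construction gives state spaces over $R_3$. Applied to the constant term of the evaluation, it gives $J^\flat$.

\subsection{Tait colorings}
We label the vertices of $D$ by the ordered pairs $ab$ of distinct elements of $\{\vx0,\dots,\vx4\}$. Two vertices $ab$ and $cd$ are adjacent when $(a,b,c,d,e)$ is an even permutation for some $e$. The symmetries of $D$ are generated by the even permutations of the labels and by $ab\mapsto ba$. The five \emph{rows} $\{a*\}$ and the five \emph{columns} $\{*b\}$ are the ten inscribed \emph{tetrahedra}. The symmetries permute them transitively, and each of them contains exactly one vertex of each face.

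A Tait coloring gives each vertex a sign, which records the cyclic order of the three colors around it. By Heawood's theorem \cite{Heawood}, an assignment of signs comes from a Tait coloring if and only if its sum around each face is divisible by $3$. So for each tetrahedron $T$ there is an $S_3$-orbit of six colorings that have one sign on $T$ and the opposite sign elsewhere. As $D$ has $60$ Tait colorings \cite{KM,KR2}, there are no others. For $T$ the row $\{\vx{01},\vx{02},\vx{03},\vx{04}\}$, the three bicolored curves are the Hamiltonian cycles
\begin{align*}
H_1&=(\vx{01\ 34\ 12\ 03\ 41\ 20\ 13\ 42\ 30\ 14\ 02\ 43\ 21\ 04\ 32\ 10\ 24\ 31\ 40\ 23}),\\
H_2&=(\vx{01\ 42\ 13\ 04\ 21\ 30\ 14\ 23\ 40\ 12\ 03\ 24\ 31\ 02\ 43\ 10\ 32\ 41\ 20\ 34}),\\
H_3&=(\vx{01\ 23\ 14\ 02\ 31\ 40\ 12\ 34\ 20\ 13\ 04\ 32\ 41\ 03\ 24\ 10\ 43\ 21\ 30\ 42}).
\end{align*}
Every edge of $D$ appears in two of them. By symmetry, $n_{ij}(c)=1$ for all $c$ and all $i,j$.

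Given two colorings $c,c'$ and a vertex $v$, let $\sigma_v\in S_3$ be the permutation with $c'=\sigma_v\circ c$ on the edges at $v$. Its sign is the product of the two signs of $v$. If $v,w$ are joined by an edge of $c$-color $i$, then $\sigma_v(i)=\sigma_w(i)$. So, with $\{i,j,k\}=\{1,2,3\}$,
\begin{equation}\label{eq_sigma}
\sigma_w=\sigma_v\ \text{ if their signs agree},\qquad \sigma_w=\sigma_v\circ(jk)\ \text{ otherwise}.
\end{equation}

A partition of the vertices is \emph{non-crossing} along a Hamiltonian cycle if its blocks can be spanned by disjoint trees in a disk bounded by the cycle. In that case the vertices between two cyclically consecutive members of a block form a union of blocks.

\begin{lemma}\label{lem_two}
Let $c$ be a Tait coloring of $D$. Let $\pi$ be a partition of the vertices into pairs of opposite sign and quadruples of equal sign, non-crossing along all three bicolored cycles of $c$. Then the colorings $c'$ for which $\sigma_v$ is constant on each block of $\pi$ form exactly two $S_3$-orbits.
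\end{lemma}

\begin{proof}
We may assume that $c$ belongs to $T=\{\vx{01},\vx{02},\vx{03},\vx{04}\}$. The set $T$ is not a block, since otherwise $H_1$ would force the pair $\{\vx{34},\vx{12}\}$ of equal sign. So $\pi$ has three quadruples and four pairs, each pair containing one vertex of $T$.

The partner of $\vx{01}$ is at odd distance from it along each cycle. From the lists, it is $\vx{10}$ or one of the neighbors $\vx{23},\vx{34},\vx{42}$. By symmetry the partner of $\vx0a$ is $a\vx0$ or a neighbor of $\vx0a$. Using the symmetry $(\vx{234})$, we may assume that the partner of $\vx{01}$ is $\vx{10}$ or $\vx{34}$.

If it is $\vx{10}$, the last four vertices in each list form a quadruple. This determines the other pairs and gives partition I in the table below.

If it is $\vx{34}$, then $H_3$ shows that $\vx{23},\vx{14},\vx{02},\vx{31},\vx{40},\vx{12}$ split into a pair and a quadruple. The pair is $\{\vx{02},\vx{14}\}$ or $\{\vx{02},\vx{31}\}$.

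In the first case, the interval of $H_2$ from $\vx{14}$ to $\vx{02}$ forces the pair $\{\vx{03},\vx{24}\}$. The blocks found so far are permuted by $(\vx{123})$, which is transitive on the neighbors of $\vx{04}$, and $\vx{40}$ has been used. So we may take $\{\vx{04},\vx{32}\}$ as the last pair. The interval of $H_2$ from $\vx{32}$ to $\vx{04}$ then determines the other quadruples, and we get partition II.

In the second case, the interval of $H_1$ from $\vx{12}$ to $\vx{14}$ forces the blocks $\{\vx{03},\vx{41}\}$ and $\{\vx{20},\vx{13},\vx{42},\vx{30}\}$. The interval of $H_2$ from $\vx{03}$ to $\vx{41}$ determines the rest, and we get partition III.
\[
\begin{array}{c|c|c|c}
&\text{I}&\text{II}&\text{III}\\\hline
\text{pairs}&\vx{01\ 10},\ \ \vx{02\ 14}&\vx{01\ 34},\ \ \vx{02\ 14}&\vx{01\ 34},\ \ \vx{02\ 31}\\
&\vx{03\ 12},\ \ \vx{04\ 13}&\vx{03\ 24},\ \ \vx{04\ 32}&\vx{03\ 41},\ \ \vx{04\ 21}\\\hline
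&\vx{24\ 31\ 40\ 23}&\vx{40\ 12\ 23\ 31}&\vx{14\ 23\ 40\ 12}\\
\text{quadruples}&\vx{32\ 41\ 20\ 34}&\vx{41\ 20\ 13\ 42}&\vx{20\ 13\ 42\ 30}\\
&\vx{43\ 21\ 30\ 42}&\vx{10\ 43\ 21\ 30}&\vx{10\ 24\ 32\ 43}\\\hline
T'&\text{row }\vx1&\text{column }\vx4&\text{column }\vx1
\end{array}
\]

If $\sigma_v$ is constant on blocks, then each pair has opposite signs for $c'$. So the tetrahedron of $c'$ contains one vertex of each pair, and it is $T$ or the tetrahedron $T'$ in the table.

The colorings in the orbit of $c$ clearly qualify. Let $c'$ belong to $T'$. Then the sign of $\sigma_v$ is constant on each block. Every block in the table other than $\{\vx{01},\vx{10}\}$ spans a connected subgraph of $D$, so $\sigma_v$ is constant on it by \eqref{eq_sigma}. For the remaining block, follow the path $\vx{10},\vx{24},\vx{31},\vx{40},\vx{23},\vx{01}$ in $H_1$. The sign of $\sigma_v$ changes only along its first and fifth edges, and these have the same $c$-color. So $\sigma_{\vx{10}}=\sigma_{\vx{01}}$ by \eqref{eq_sigma}.
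\end{proof}

\subsection{A parity condition}\label{subsec_parity}
We need two general facts about a colored $SL(3)$ foam. First, the colors at one seam point determine the colors near its whole component of the seam graph. Second, the cyclic order of the three colors orients each seam by the right-hand rule, and \emph{every singular vertex is then a source or a sink}. Both hold because $K_4$ has only one Tait coloring up to $S_3$, and its four vertices have the same sign.

Let $G$ be a colorable $SL(3)$ foam with boundary $D$. The frontier of a regular neighborhood of $D\cup s(G)$ in $G$ consists of circles in the facets, which we call \emph{cutting circles}. They divide $G$ into compact \emph{pieces}. The \emph{seam pieces} are the components of the neighborhood, and $A_0$ denotes the one that contains $D$. The others are \emph{surface pieces}, and we keep all dots on them. Each cutting circle lies on one piece of each kind. A coloring of $D$ has at most one extension to $A_0$, and the colorings of any other piece form a single $S_3$-orbit.

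Fix a vertex of $D$ and a coloring of its three edges. For each tetrahedron $T$, let $c_T$ be the coloring in the orbit of $T$ that has these colors at the fixed vertex.

\begin{proposition}\label{prop_parity}
For every $SL(3)$ foam $G$ with boundary $D$, the entries of $v_G$ lie in $\Rt_3$, and $\sum_Tv_G(c_T)\in\pp$.
\end{proposition}

\begin{proof}
We may assume that $G$ is colorable.

\emph{Step 1: cancelling vertices.} Suppose that a seam joins two singular vertices. They are distinct, as one is a source and the other a sink. The boundary of a regular neighborhood of this closed seam meets $G$ in the graph of a triangular prism. Replace the part of $G$ inside by the product of an interval and a triangle with three legs. The prism has six colorings. Each extends uniquely to either filling, with three disks as bicolored surfaces, so $v_G$ does not change.

After finitely many such steps, every component of $s(G)$ is a circle, an arc with ends on $D$, or a cross with one singular vertex and four ends on $D$. The arcs and crosses define a partition $\pi$ of the vertices of $D$. For any coloring of $G$, the orientations of the seams show that pairs have opposite signs and quadruples have equal signs.

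\emph{Step 2: cutting necks.} Let $\hat A$ be the abstract complex obtained from a piece $A$ by capping its cutting circles with disks. For $A\ne A_0$ it is a theta foam or a closed orientable surface, of genus $g$ say. With dots, these evaluate to the polynomials
\[
\frac{\sum_{\sigma\in S_3}\sigma(X_1^{a_1}X_2^{a_2}X_3^{a_3})}{X_{12}X_{13}X_{23}}
\qquad\text{and}\qquad
\sum_{i=1}^3X_i^a\,h'(X_i)^{g-1},
\]
where $h(x)=(x+X_1)(x+X_2)(x+X_3)$. For a coloring of $G$,
\[
\chi(G_{ij})=\sum_A\chi(\hat A_{ij})-2\,\#\{\text{cutting circles of color $i$ or $j$}\}.
\]
Thus a cutting circle of color $i$ contributes the factor $h'(X_i)$ to \eqref{eq_vector}. The polynomial $\Delta(x,y)=(h(x)+h(y))/(x+y)$ satisfies $\Delta(X_i,X_i)=h'(X_i)$ and $\Delta(X_i,X_j)=0$ for $i\ne j$. So we may color the pieces independently if we insert a factor $\Delta$ for each cutting circle, evaluated at the colors on its two sides.

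Expand the product of these factors into monomials and sum over the colorings of all pieces other than $A_0$. The result is a polynomial $\Phi$ over $\Rt_3$, with one variable for each cutting circle of $A_0$. If a coloring $c$ of $D$ does not extend to $A_0$, then $v_G(c)=0$. If it does, then
\begin{equation}\label{eq_cut}
v_G(c)=\Phi(c)\prod_{i<j}X_{ij}^{d_{ij}(c)/2},\qquad d_{ij}(c)=1-\chi\big((\hat A_0)_{ij}(c)\big),
\end{equation}
where $\Phi(c)$ is the value of $\Phi$ at the colors of the cutting circles. The $d_{ij}(c)$ are even if $c$ extends to $G$. If it does not, then $\Phi(c)=0$ and we read the right-hand side as zero.

\emph{Step 3: counting.} The surface $(\hat A_0)_{ij}(c)$ is connected, and its boundary is one Hamiltonian cycle. So $d_{ij}(c)\ge0$, with equality only for a disk. The sum $d=\sum_{i<j}d_{ij}(c)$ does not depend on $c$, because each facet lies in two bicolored surfaces and the seam graph lies in all three. If $d>0$, then \eqref{eq_cut} shows that every entry of $v_G$ lies in $\pp$.

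Let $d=0$, and let $c$ be a coloring that extends to $G$. The arcs and crosses lie disjointly in each of the three disks $(\hat A_0)_{ij}(c)$, so Lemma~\ref{lem_two} applies to $c$ and $\pi$. A coloring $c'$ extends to $A_0$ exactly when $\sigma_v$ is constant on each block. Hence exactly two of the $c_T$ extend to $A_0$. The two corresponding entries of $v_G$ are values of $\Phi$. They are congruent modulo $\pp$, since $X_1\equiv X_2\equiv X_3$, so their sum lies in $\pp$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_dodec}}
Coloring vectors satisfy $v_G(\sigma\circ c)=\sigma(v_G(c))$, so they are determined by their ten entries $v_G(c_T)$. Let $L\subset\Rt_3^{10}$ be their $R_3$-span, and let $e_T$ be the standard basis of $\Rt_3^{10}$. We claim that
\begin{equation}\label{eq_L}
L=\Big\{v\in\Rt_3^{10}\ :\ \sum_Tv_T\in\pp\Big\}.
\end{equation}
One inclusion is Proposition~\ref{prop_parity}. For the other, note that dots near the fixed vertex make $L$ an $\Rt_3$-submodule.

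Unzip the four edges of $D$ given by the pairs of partition II. In the resulting web the first quadruple spans a copy of $K_4$. The other two quadruples span copies of $K_4$ minus an edge, joined by the edges $\vx{41}$--$\vx{10}$ and $\vx{42}$--$\vx{30}$. A saddle move on these two edges leaves three copies of $K_4$, which we cone off. This defines a foam $G$ with boundary $D$.

The two edges at the saddle have the same color in every coloring of the unzipped web. So a coloring of $D$ extends to $G$ exactly when each unzipped edge has ends of opposite sign, and the extension is unique. These are the colorings of row $\vx0$ and column $\vx4$. The cones contribute $9$ to $\sum_{i<j}\chi(G_{ij})$, the saddle $-2$, and each unzipped edge $-1$, for a total of $3$. The bicolored surfaces have connected boundary and no closed components, so they are disks. Thus $v_G=e_T+e_{T'}$ for these two tetrahedra.

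By symmetry, $L$ contains $e_T+e_{T'}$ for every row $a$ and column $b\ne a$, and therefore for all $T\neq T'$. A dot near an edge $e$ multiplies $e_T$ by $X_{c_T(e)}$. It follows that $(X_{c_T(e)}+X_{c_{T'}(e)})e_T\in L$. As $e$ varies, these linear forms generate $\pp$. Otherwise they would all be multiples of one $X_{ij}$, so $c_T$ and $c_{T'}$ would share a bicolored Hamiltonian cycle and lie in one orbit. Hence $\pp e_T\subset L$ for all $T$, and \eqref{eq_L} follows.

The form on $\Rt_3^{10}$ is
\[
(v,w)=\sum_T\partial(v_Tw_T),\qquad \partial f=\frac{\sum_{\sigma\in S_3}\sigma(f)}{X_{12}X_{13}X_{23}}.
\]
It is nondegenerate and $L$ has full rank, so the state space is $L\cong\Rt_3^{\oplus9}\oplus\pp$. The cokernel of an inclusion of free $R_3$-modules of equal rank is zero or supported on a hypersurface. Since $\Rt_3^{10}/L\cong\Rt_3/\pp$ is supported in codimension two, $L$ is not free.

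Let $H$ be the quotient of $\Rt_3$ by the symmetric polynomials of positive degree. It has graded dimension $1+2q^2+2q^4+q^6$, where $\deg X_i=2$, and $\partial$ induces a perfect pairing on it. The image of $\pp$ in $H$ is the ideal of elements of positive degree. So the image of $L$ in $H^{10}$ is the hyperplane $z^\perp$, where all ten entries of $z$ are the top class of $H$. As $z\in z^\perp$, we obtain $J^\flat(D)\cong z^\perp/\F z$, of dimension $58$. A foam of degree $n$ has a coloring vector of degree $n+3$, which gives the graded dimension. \qed

\section{Triple roots and elimination of a pigment}\label{sec_triple}

\subsection{From four pigments to three}
Identify the Tait colorings of $D$ with the colorings of $\DD$ that do not use the pigment $4$, by replacing the color $i$ with $\{1,2,3\}\setminus\{i\}$. For these colorings of $\DD$, all six numbers $n_{ij}$ equal $1$.

Take a colored $SL(4)$ foam $U$, and let $Z$ be the set of regions whose color contains $4$. Delete the thin regions in $Z$, and let $G=U_{12}\cup U_{13}\cup U_{23}$ be what remains. For $\{i,j,k\}=\{1,2,3\}$, give the $SL(3)$ color $i$ to the regions colored $i$, $i4$ or $jk$.

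\begin{lemma}\label{lem_elim}
The space $G$ is an $SL(3)$ foam. The rule above is a bijection from the colorings of $U$ with the given set $Z$ to the colorings of $G$, and $G_{ij}=U_{ij}$ for $i<j\le3$.
\end{lemma}

\begin{proof}
Defect lines and seams colored $(i,4,i4)$ become regular points, with the same $SL(3)$ color on both sides. Seams colored $(i,j,ij)$, $(ij,ik,jk)$ or $(i4,j4,ij)$ become seams with three distinct colors. The edges deleted from the link of a singular vertex are pairwise disjoint, so the link becomes $K_4$, a theta graph or a circle. Thus $G$ is a colored $SL(3)$ foam, and clearly $G_{ij}=U_{ij}$.

Any other coloring of $G$ determines, together with $Z$, a color for each region of $U$. Near each point this assignment differs from the given coloring by a permutation of $\{1,2,3\}$. So it is a coloring of $U$.
\end{proof}

Now let $U$ have boundary $\DD$, and fix the set $Z$ of some coloring that does not use $4$ on the boundary. We identify colorings of $G$ with the corresponding colorings of $U$. We want to express the factors $X_{i4}^{-\chi(U_{i4})/2}$ by dots on $G$. The next lemma shows that this can be done without square roots.

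\begin{lemma}\label{lem_even}
There are integers $k_f$, one for each facet $f$ of $G$, such that for every coloring $\ct$ of $G$ the numbers
\[
b_i=\chi(U_{i4}(\ct))-2\sum_{f:\ \ct(f)=i}k_f,\qquad i=1,2,3,
\]
depend only on the restriction of $\ct$ to $D$. Their sum does not depend on $\ct$.
\end{lemma}

\begin{proof}
Near each point, any two colorings differ by a permutation of $\{1,2,3\}$. So $\sum_i\chi(U_{i4})$ is constant, which gives the last assertion for any choice of the $k_f$.

Cut $G$ into pieces as in Section~\ref{subsec_parity}, with cutting circles that avoid the singular vertices of $U$ and are transverse to its seams. A cutting circle $\mu$ meets the seams of $U$ in $2t_\mu$ \emph{marked points}, where it passes between thin and thick regions. At each of them a deleted sheet is attached to one side of the facet of $G$. This facet is two-sided, as it lies in a bicolored surface. The set $\mu\cap U_{i4}$ is the closure of the thin part of $\mu$ if $\ct(\mu)=i$, and of the thick part otherwise. In both cases its Euler characteristic is $t_\mu$.

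Orient the seam of $U$ at each marked point by the cyclic order (thin sheet of $G$, deleted sheet, thick sheet). Let $\phi_\mu$ be the absolute value of the algebraic intersection number of these seams with $\mu$ inside the facet. We claim that $\phi_\mu$ is divisible by $4$. The two ends of a thick arc of $\mu$ contribute $0$ if their deleted sheets are on the same side of the facet, and $\pm2$ otherwise. A push-off of $\mu$ to one side meets the properly embedded surface $U_{14}$ exactly in the deleted sheets on that side, so their number is even. Hence the number of arcs that contribute $\pm2$ is even, which proves the claim. Put
\[
\kappa_\mu=1+t_\mu+\phi_\mu/4,\qquad
m_i(A)=\chi(A\cap U_{i4})\pm\sum_{\mu\subset A,\ \ct(\mu)=i}\kappa_\mu,
\]
with the sign $+$ for seam pieces $A$ and $-$ for surface pieces. The integers $\kappa_\mu$ do not depend on $\ct$, and they cancel in the sum over all pieces. Since $U\setminus G\subset U_{i4}$, we obtain
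\begin{equation}\label{eq_sum}
\chi(U_{i4})=\text{const}+\sum_Am_i(A),
\end{equation}
with a constant independent of $i$ and $\ct$.

We show that $m_1(A)\equiv m_2(A)\equiv m_3(A)\pmod2$ for $A\ne A_0$. By symmetry it suffices to compare $m_1$ and $m_2$. Lemma~\ref{lem_elim}, with the pigment $3$ in place of $4$, shows that $G'=U_{12}\cup U_{14}\cup U_{24}$ is a colored $SL(3)$ foam. Points of $s(G')$ lie on all three of these surfaces, and other points of $G'$ lie on two. Therefore
\begin{equation}\label{eq_mod2}
\chi(A\cap U_{14})+\chi(A\cap U_{24})\equiv\chi(A\cap U_{12})+\chi(A\cap s(G'))\pmod2.
\end{equation}
In the following sums, $\mu$ runs over the cutting circles of $A$ of color $1$ or $2$. These circles form the boundary of the orientable surface $A\cap U_{12}$, so $\chi(A\cap U_{12})\equiv\sum_\mu1$. As $s(G')\subset U_{12}\subset G$, the endpoints of the graph $A\cap s(G')$ are exactly the marked points on these circles. If this graph has $\nu$ four-valent vertices, its Euler characteristic is $\sum_\mu t_\mu-\nu$.

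Orient $s(G')$ by the coloring of $G'$. The three sheets have the same three colors at all marked points of one circle $\mu$. So this orientation agrees with the one that defines $\phi_\mu$, up to a sign that depends only on $\mu$. Each four-valent vertex is a source or a sink, and hence
\[
4\,(\#\text{sources}-\#\text{sinks})=\sum_\mu\pm\phi_\mu.
\]
Thus $\nu\equiv\sum_\mu\phi_\mu/4$. The right-hand side of \eqref{eq_mod2} is then congruent to $\sum_\mu\kappa_\mu$, and $m_1(A)\equiv m_2(A)$.

The triple $(m_1(A),m_2(A),m_3(A))$ depends only on the coloring of $A$, and it is permuted when the colors are permuted. For $A\ne A_0$ these colorings form one orbit, so the congruences give
\[
m_i(A)=\text{const}+2\sum_{f:\ \ct(f)=i}k_{A,f}
\]
with integers $k_{A,f}$. Here $f$ runs over the three facets at a chosen seam if $A$ is a seam piece, and $f$ is the facet containing $A$ if $A$ is a surface piece. Put $k_f=\sum_{A\ne A_0}k_{A,f}$. By \eqref{eq_sum}, $b_i$ differs from $m_i(A_0)$ by a constant, and the coloring of $A_0$ is determined by that of $D$.
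\end{proof}

\subsection{The Gram ideal of the thick dodecahedron}
Let $\OO'=\Rt[(X_{14}X_{24}X_{34})^{-1}]$.

\begin{proposition}\label{prop_parity4}
For every $SL(4)$ foam $U$ with boundary $\DD$ and every Tait coloring $c$ of $D$, we have $v_U(c)\in\OO'$. Moreover $\sum_Tv_U(c_T)\in\pp\OO'$.
\end{proposition}

\begin{proof}
Group the terms of \eqref{eq_vector} according to the set $Z$. It suffices to treat one group, with its foam $G$. By Lemma~\ref{lem_even},
\[
\prod_{i\le3}X_{i4}^{(1-\chi(U_{i4}(\ct)))/2}=\beta(c)\prod_f(X_{\ct(f)}+X_4)^{-k_f},
\qquad \beta(c)=\prod_{i\le3}X_{i4}^{(1-b_i(c))/2}.
\]
The $b_i(c)$ are odd, because the $\chi(U_{i4}(\ct))$ are odd. So $\beta(c)\in\OO'$. Its class modulo $\pp$ is the same for all $c$ that extend to $G$, since $b_1+b_2+b_3$ is constant.

The element $x+X_4$ is invertible in $\OO'[x]/(h(x))$. So each factor $(X_{\ct(f)}+X_4)^{-k_f}$ is given by a fixed polynomial in $X_{\ct(f)}$ over $\OO'$. The same is true of the dots of $U$, as a symmetric polynomial in $X_j,X_k$ is a polynomial in $X_i$ over $R_3$. By Lemma~\ref{lem_elim}, the group therefore contributes $\beta(c)v(c)$, where $v$ is an $\OO'$-linear combination of coloring vectors of $G$ with various dots. Now apply Proposition~\ref{prop_parity}.
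\end{proof}

\begin{proposition}\label{prop_bad}
The ideal $I(\DD)$ is contained in the prime ideal $\pp\Rt$.
\end{proposition}

\begin{proof}
Suppose not, and let $\OO''\supset\OO'$ be the local ring of $\Rt$ at $\pp\Rt$. Then some determinant $\det\big((U_a,V_b)\big)$ of size $t_4(\DD)$ is a unit of $\OO''$. The $v_{U_a}$ form a basis of $K^{\col(\DD)}$. By Cramer's rule, every vector $w$ with $(w,v_{V_b})\in\OO''$ for all $b$ is an $\OO''$-linear combination of them. By Proposition~\ref{prop_parity4}, such a vector satisfies $\sum_Tw(c_T)\in\pp\OO''$.

Let $w$ be the indicator function of the $S_3$-orbit of one coloring $c_T$. For any foam $V$,
\[
(w,v_V)=\delta^{-1}\sum_{\sigma\in S_3}\sigma(v_V(c_T)).
\]
The sum lies in $\OO'$. It is divisible by $X_{ij}$ for $i<j\le3$, since modulo $X_{ij}$ its terms cancel in pairs. Hence $(w,v_V)\in\OO'$. But $\sum_Tw(c_T)=1$, a contradiction.
\end{proof}

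\section{Localization and base change}\label{sec_local}

\begin{proposition}\label{prop_locus}
Let $\qq$ be a prime ideal of $R$. If $\qq$ does not contain both $\gamma$ and $\delta$, then $I(\Gamma)\not\subset\qq$ for every web $\Gamma$. If it contains both, then $I(\DD)\subset\qq$, and $\qq$ has height at least two.
\end{proposition}

\begin{proof}
Put $Y_1=X_{12}X_{34}$, $Y_2=X_{13}X_{24}$ and $Y_3=X_{14}X_{23}$. In characteristic two the formula for the resolvent cubic reads
\[
(y+Y_1)(y+Y_2)(y+Y_3)=y^3+\gamma y+\delta.
\]
Choose a prime $\mathfrak Q$ of $\Rt$ over $\qq$. In the first case, some $Y_i$ is not in $\mathfrak Q$. Since $Y_1+Y_2+Y_3=0$, at least two are not. After permuting the variables, $Y_2Y_3\notin\mathfrak Q$, and Proposition~\ref{prop_unit} applies. In the second case all $Y_i$ lie in $\mathfrak Q$, so three of the variables agree modulo $\mathfrak Q$. After permuting them, $\pp\Rt\subset\mathfrak Q$. This gives the bound on the height, and Proposition~\ref{prop_bad} gives the inclusion.
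\end{proof}

To pass from projective to free modules we use a theorem of Bass \cite{Bass}: over a commutative noetherian ring of Krull dimension $d$, a finitely generated stably free module of rank greater than $d$ is free.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Assume (a). Then $\psi$ factors through
\[
S_0=R[y,z]/(y\gamma+z\delta+1).
\]
This ring has dimension $5$. It is flat over $R$, because its spectrum is covered by those of $R[\gamma^{-1}][z]$ and $R[\delta^{-1}][y]$. By Proposition~\ref{prop_locus}, $I(\Gamma)S_0=S_0$. By Lemma~\ref{lem_gram}, the state space over $S_0$ is $\tau(\Gamma)\otimes_RS_0$. It is projective of rank $t_4(\Gamma)$ with a unimodular form, and $\tau_\psi(\Gamma)$ is obtained from it by base change.

It remains to see that it is free. The module $\tau(\Gamma)$ has a finite free resolution over the polynomial ring $R$. By flatness so does $\tau(\Gamma)\otimes_RS_0$ over $S_0$, and it is therefore stably free. By Bass's theorem it is free if $t_4(\Gamma)\ge6$. If $\Gamma$ has a thick edge, then $t_4(\Gamma)$ is divisible by $6$, by the $S_4$-symmetry. Otherwise $\Gamma$ is a union of $n$ thin circles and $t_4(\Gamma)=4^n$. So the only nontrivial case left is one thin circle. A thin sphere with $a$ dots evaluates to $0$ for $a<3$ and to $1$ for $a=3$ \cite[Example~3.10]{KPRS}. Hence the disks with $0,1,2,3$ dots have Gram determinant $1$ and form a basis. This proves (b).

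The map $\tau_\psi(\Gamma_1)\otimes_S\tau_\psi(\Gamma_2)\to\tau_\psi(\Gamma_1\sqcup\Gamma_2)$ preserves unimodular forms on free modules of equal rank. So it is an isomorphism.

Now assume that (a) fails. Choose a maximal ideal $\mathfrak m$ of $S$ that contains $\psi(\gamma)$ and $\psi(\delta)$, and let $\qq=\psi^{-1}(\mathfrak m)$. By Proposition~\ref{prop_locus}, $I(\DD)\subset\qq$. So the Gram determinant of any $t_4(\DD)$ elements of $\tau_\psi(\DD)$ lies in $\mathfrak m$, and (b) fails. If $S$ is a field, Lemma~\ref{lem_gram} gives $\dim\tau_\psi(\DD)<t_4(\DD)$.

Let $S$ be flat, and suppose that $\tau_\psi(\DD)\cong\tau(\DD)\otimes_RS$ is projective. Since $R_\qq\to S_{\mathfrak m}$ is faithfully flat, $\tau(\DD)_\qq$ is free. Its rank is $t_4(\DD)$, by the first part applied to the fraction field of $R$. So the proper ideal $I(\DD)R_\qq$ is generated by one element, the Gram determinant of a basis. By Krull's principal ideal theorem, $I(\DD)$ lies in a prime of height at most one. This contradicts Proposition~\ref{prop_locus}.

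Finally, let $S$ still be flat and suppose that $\tau_\psi$ is monoidal. Write $\Gamma^!$ and $V^!$ for mirror images of webs and foams. The cylinder on $\DD$, bent into a foam with boundary $\DD\sqcup\DD^!$, is then equal in the state space to a finite sum $\sum_as_a\,U_a\sqcup V_a^!$ with $s_a\in S$. Pairing with $U\sqcup V^!$ gives $(U,V)=\sum_as_a(U,U_a)(V_a,V)$ in $S$, for all $U$ and $V$. Hence $V=\sum_as_a(V_a,V)U_a$ in $\tau_\psi(\DD)$. The identity of $\tau_\psi(\DD)$ thus factors through a free module, and we have just seen that this is impossible.
\end{proof}

\begin{remark}
Let $S$ be a principal ideal domain. By Lemma~\ref{lem_gram}, $\tau_\psi(\Gamma)$ is free, and its rank can be computed over the fraction field. So the rank equals $t_4(\Gamma)$ for all webs if and only if $\psi(\gamma)$ and $\psi(\delta)$ are not both zero. This sharpens \cite[Proposition~5.4]{KPRS}, which assumes $\psi(\delta)\ne0$. It also shows why unimodularity is part of condition (b) for general $S$.
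\end{remark}

\end{document}
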